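\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{preprob}[theorem]{Problem}
\newenvironment{prob}{\begin{preprob}\rm}{\end{preprob}}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{pf}{\par\medskip\noindent\textbf{Proof}\ \ }{\qed\par\medskip}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Subsets, subspaces and synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a transitive permutation group on a finite set $\Omega$. Then $G$ is
\emph{synchronizing} if, together with any non-permutation of $\Omega$, it
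generates a constant map. It is \emph{separating} if there are no sets $A$ and
$B$, each with more than one element, such that $|Ag\cap B|=1$ for all $g\in G$.

Aljohani, Bamberg and Cameron conjectured that, for $n$ large in terms of $k$,
the symmetric group $S_n$ acting on $k$-sets is non-separating only when a
Steiner system $S(t,k,n)$ exists, and non-synchronizing only when the $k$-sets
can be partitioned into such systems. Our first aim is to prove both statements,
with the quadratic bound $n\ge14k^2$.

Our second aim is to prove the analogous statements for $\PGL(n,q)$ acting on
$k$-dimensional subspaces. Here $n$ need not be large: they hold whenever
$n>2k$, except possibly for $q=2$ and $n=2k+1$.

In both settings we also describe every map that the group fails to synchronize.
The paper closes with some problems on the remaining parameters.
\end{abstract}

\section{Introduction}

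Let $G$ be a transitive permutation group on a finite set $\Omega$. A map
$f:\Omega\to\Omega$ is \emph{synchronized} by $G$ if the semigroup
$\langle G,f\rangle$ contains a constant map, and $G$ is \emph{synchronizing}
if this happens for every non-permutation $f$. We call a pair $(A,B)$ of subsets
of $\Omega$ \emph{tight} if $|Ag\cap B|=1$ for all $g\in G$, and
\emph{non-trivial} if $|A|,|B|>1$. The group is \emph{separating} if it has no
non-trivial tight pair. Separating groups are synchronizing, and synchronizing
groups are primitive.

It is difficult to recognise these properties even for the symmetric group
$S_n$ acting on $k$-sets. One obstruction is easy to see. For $0<t<k$, a
\emph{$t$-star} consists of all the $k$-sets containing a given $t$-set, and a
\emph{Steiner system} $S(t,k,n)$ is a family of $k$-sets which meets every
$t$-star exactly once. So a star and a Steiner system form a tight pair. If
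there is a \emph{large set}, that is, a partition of all the $k$-sets into
systems $S(t,k,n)$, then the group is not even synchronizing.

Aljohani, Bamberg and Cameron \cite{abc} conjectured that there is a function
$F$ such that these are the only obstructions for $n\ge F(k)$. Some restriction
is needed. For $(n,k)=(8,3)$ there is no Steiner system, but the seven lines of
a Fano plane form a tight pair with the eight triples lying inside one of two
disjoint $4$-sets. Our first theorem proves the conjecture with $F$ quadratic.

\begin{theorem}\label{th:sets}
Let $k\ge2$ and $n\ge14k^2$, and let $S_n$ act on $k$-sets. The group is
non-separating if and only if a Steiner system $S(t,k,n)$ exists for some $t$
with $0<t<k$. It is non-synchronizing if and only if a large set of such systems
exists for some such $t$.
\end{theorem}

Stars, Steiner systems $S_q(t,k,n)$ and large sets are defined in the same way
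for subspaces of $\mathbb F_q^n$. In this setting our method reaches almost all
parameters. By duality it is enough to consider $k\le n/2$.

\begin{theorem}\label{th:spaces}
Let $q$ be a prime power, $2\le k\le n/2$ and $(q,n)\ne(2,2k+1)$, and let
$\PGL(n,q)$ act on $k$-dimensional subspaces. The group is non-separating if and
only if a Steiner system $S_q(t,k,n)$ exists for some $t$ with $0<t<k$. For
$n>2k$, it is non-synchronizing if and only if a large set of such systems
exists for some such $t$.
\end{theorem}

The third theorem identifies the maps responsible. The \emph{kernel} of a map is
the partition of its domain into fibres.

\begin{theorem}\label{th:maps}
Let $G$ be as in Theorem~\ref{th:sets}, or as in Theorem~\ref{th:spaces} with
$n>2k$. A non-permutation $f$ fails to be synchronized by $G$ if and only if,
for some $t$ with $0<t<k$, its image is a $t$-star and its kernel is a large set
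of Steiner systems with parameters $(t,k,n)$.
\end{theorem}

In particular, these groups synchronize every map whose kernel classes have
unequal sizes. Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs} showed
that this is not true of primitive groups in general.

The subject began in automata theory, as an approach to the \v Cern\'y
conjecture; see the surveys \cite{acs,cameron}. Our starting point is the idea
on which \cite{abcrs} rests, due to Cameron (see also \cite{ck,neumann}): a map
which is not synchronized is an endomorphism of a $G$-invariant graph with equal
clique number and chromatic number. For our groups there are $2^k-2$ non-trivial
invariant graphs to consider, one for each choice of the intersection sizes
that define adjacency.

Earlier work dealt with small $k$ or with special graphs. For sets, the cases
$k\le3$ are in \cite{acs} and the case $k=4$ is in \cite{abc}. For the graph
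in which adjacency means an intersection of size at least $t$, the maximum
cliques are governed by the Erd\H os--Ko--Rado theorems \cite{ekr,wilson,fw},
and the tight pairs correspond to the diameter perfect codes of Ahlswede,
Aydinian and Khachatrian \cite{aak}.

The closest result on arbitrary graphs is the theorem of Deza, Erd\H os and
Frankl \cite{def} on set systems with prescribed intersection sizes. It offers
another route to the conjecture of \cite{abc}: for very large $n$, both members
of a tight pair must attain their bound, and their divisibility condition then
determines the intersection sizes. We claim no priority for this observation.
That route needs $n$ to be at least exponential in $k$, and we do not use it.

Instead of bounding the sizes of the two families, we use Delsarte's observation
\cite{delsarte} that they have no non-trivial irreducible component in common.
This is recalled in Section~\ref{s:graphs}. The main new step, in
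Section~\ref{s:missing}, shows that a $t$-intersecting family of any size whose
component of degree $t+1$ vanishes must lie in a $t$-star. In
Section~\ref{s:tight} we deduce a classification of tight pairs, and in
Section~\ref{s:maps} we pass from cliques to endomorphisms. The last two sections
contain arithmetic consequences and open problems.

\section{Semigroups, graphs and tight pairs}\label{s:graphs}

Given a transformation semigroup $\mathcal S$ on $\Omega$, let $\Gr(\mathcal S)$
be the graph on $\Omega$ whose edges are the pairs that no element of
$\mathcal S$ identifies.

\begin{theorem}[see \cite{abcrs,ck}]\label{th:graph}
Every element of $\mathcal S$ is an endomorphism of $\Gr(\mathcal S)$. If $r$ is
the least size of the image of an element of $\mathcal S$, then $\Gr(\mathcal S)$
has clique number and chromatic number $r$.
\end{theorem}

Indeed, if $h$ identifies $xf$ and $yf$ then $fh$ identifies $x$ and $y$; and an
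element with smallest image has a clique as its image and a colouring as its
kernel.

We treat sets and subspaces together by allowing $q=1$. In that case a
\emph{$j$-space} is a $j$-subset of an $n$-set, dimension means cardinality, the
sum is the union, passing to the quotient by $R$ means deleting $R$, and
$G=S_n$. For a prime power $q$, a $j$-space is a $j$-dimensional subspace of
$\mathbb F_q^n$, and $G=\PGL(n,q)$. A \emph{point} is a $1$-space. We write
\[
[r]=1+q+\dots+q^{r-1},\qquad
\gb{r}{j}=\frac{[r][r-1]\cdots[r-j+1]}{[j][j-1]\cdots[1]}.
\]
From now on $\Omega$ is the set of $k$-spaces. We call $(q,n,k)$
\emph{admissible} if $k\ge1$ and one of the following holds:
\[
q=1,\ n\ge14k^2;\qquad q=2,\ n\ge2k+2;\qquad q\ge3,\ n\ge2k+1.
\]
Unless stated otherwise, we assume that the parameters are admissible. Then
$(q,n-t,k-t)$ is admissible too, for $0<t<k$.

For a subspace $R$, let $\St(R)$ be the \emph{star} of all $k$-spaces containing
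$R$; we call $R$ its \emph{centre}. If $\dim R=j\le k$, the star has size
$\gb{n-j}{k-j}$, which decreases strictly with $j$, and the intersection of its
members is $R$. For $A\subseteq\Omega$ put
\[
L(A)=\{\dim(a\cap a'): a,a'\in A,\ a\ne a'\}.
\]
The family $A$ is \emph{$t$-intersecting} if no element of $L(A)$ is less than
$t$. It is a \emph{$t$-design} if it is non-empty and meets all $t$-stars in the
same number of elements.

\begin{lemma}\label{l:tight}
A pair $(A,B)$ is tight if and only if $|A||B|=|\Omega|$ and
$L(A)\cap L(B)=\emptyset$.
\end{lemma}

\begin{pf}
The average of $|Ag\cap B|$ over $G$ is $|A||B|/|\Omega|$. The orbit of a pair of
$k$-spaces is determined by the dimension of their intersection, so
$|Ag\cap B|\le1$ holds for all $g$ exactly when $L(A)\cap L(B)=\emptyset$.
\end{pf}

Write $\one_A\in\mathbb R^\Omega$ for the characteristic function of $A$, and
let $U_j$ be spanned by the characteristic functions of the $j$-stars. Then
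$U_0\subseteq U_1\subseteq\dots\subseteq U_k=\mathbb R^\Omega$. Put $V_0=U_0$ and
$V_j=U_j\cap U_{j-1}^\perp$. Directly from the definitions, a non-empty family
$B$ is a $t$-design if and only if $\one_B$ is orthogonal to $V_1,\dots,V_t$. We
need two standard facts \cite{delsarte,delsarte2,kantor}.

\begin{theorem}\label{th:standard}
Let $n\ge2k$.
\begin{enumerate}
\item[(a)] The spaces $V_0,\dots,V_k$ are irreducible, pairwise non-isomorphic
$G$-modules.
\item[(b)] For each $j\le k$, the characteristic functions of the $j$-stars are
linearly independent.
\end{enumerate}
\end{theorem}

The next lemma is the equality case of the clique--coclique bound.

\begin{lemma}[\cite{delsarte}]\label{l:orth}
If $(A,B)$ is tight and $1\le j\le k$, then $\one_A\perp V_j$ or
$\one_B\perp V_j$.
\end{lemma}

\begin{pf}
Every translate of the function $\one_A-|A|/|\Omega|$ is orthogonal to $\one_B$.
By Theorem~\ref{th:standard}(a), the span of these translates contains each
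$V_j$ with $j\ge1$ to which $\one_A$ is not orthogonal.
\end{pf}

\section{Intersecting families with a missing component}\label{s:missing}

This section is devoted to the following result.

\begin{theorem}\label{th:missing}
Let $(q,n,k)$ be admissible and $0<t<k$. If $A$ is a non-empty $t$-intersecting
family with $\one_A\perp V_{t+1}$, then $A$ is contained in a $t$-star.
\end{theorem}

Throughout the section $A$ satisfies these hypotheses, $s=t+1$, and $d(R)$
denotes the number of members of $A$ containing $R$. We suppose, for a
contradiction, that no $t$-space lies in every member of $A$.

The orthogonality will force $d$ to drop sharply on passing to dimension $s$,
while the intersection property will limit how fast it can drop.

\subsection{An alternating identity}

For an $s$-space $S$ and $0\le i\le s$, let $P_i(S)$ be the number of $a\in A$
with $\dim(a\cap S)=s-i$. Thus $P_0(S)=d(S)$. Put
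\begin{equation}\label{e:gamma}
\gamma_i=\prod_{r=1}^{i}\frac{[k-s+r]}{q^{k-s+r}\,[n-k-r+1]}.
\end{equation}

\begin{lemma}\label{l:identity}
For every $s$-space $S$ we have $\sum_{i=0}^s(-1)^i\gamma_iP_i(S)=0$.
\end{lemma}

\begin{pf}
The number of $k$-spaces meeting $S$ in a prescribed subspace of dimension $s-i$
is
\[
N_i=q^{i(k-s+i)}\gb{n-s}{k-s+i}>0.
\]
Comparing consecutive terms shows that $\gamma_i=q^{\binom i2}N_0/N_i$. Define
$h\in\mathbb R^\Omega$ by $h(a)=(-1)^i\gamma_i$ when $\dim(a\cap S)=s-i$. It is
enough to show that $h\in V_s$.

For $0\le j\le s$, let $f_j(a)$ be the number of $j$-spaces in $a\cap S$. Then
$f_j\in U_j$. By triangularity, $f_0,\dots,f_s$ form a basis for the functions
of $\dim(a\cap S)$. Hence $h\in U_s$.

The stabiliser $G_S$ has at most $s$ orbits on $(s-1)$-spaces. So the
$G_S$-invariant elements of $U_{s-1}$ form a space of dimension at most $s$,
which must be spanned by $f_0,\dots,f_{s-1}$. For $j<s$, the $q$-binomial
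theorem gives
\begin{align*}
\langle h,f_j\rangle
&=N_0\sum_{i=0}^{s-j}(-1)^iq^{\binom i2}\gb{s}{i}\gb{s-i}{j}\\
&=N_0\gb{s}{j}\sum_{i=0}^{s-j}(-1)^iq^{\binom i2}\gb{s-j}{i}=0.
\end{align*}
Since $h$ is itself $G_S$-invariant, averaging over $G_S$ shows that
$h\perp U_{s-1}$.
\end{pf}

We use the lemma through the resulting inequalities
\begin{equation}\label{e:basic}
d(S)\le\sum_{i\text{ odd}}\gamma_iP_i(S),\qquad
P_i(S)\le\sum_{R\subseteq S,\ \dim R=s-i}d(R).
\end{equation}

\subsection{Families of subsets}

Let $q=1$. We begin with a choice of three members, familiar from proofs of the
Erd\H os--Ko--Rado theorem for large $n$.

\begin{lemma}\label{l:TW}
There are disjoint sets $T$ and $W$, with $|T|=t$ and $|T\cup W|\le3k-2$, such
that every $a\in A$ satisfies
\[
|a\cap W|\ge\max\{1,\,2|T\setminus a|\}.
\]
\end{lemma}

\begin{pf}
Choose $a_1,a_2\in A$ with $I=a_1\cap a_2$ as small as possible, and let $T$ be
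a $t$-subset of $I$. By our supposition, some $a_3\in A$ does not contain $T$.
Put $W=(a_1\cup a_2\cup a_3)\setminus T$. Then
$|T\cup W|\le k+2(k-t)\le3k-2$. For $a\in A$,
\[
|a\cap W|\ge|a\cap a_1|+|a\cap a_2|-2|a\cap I|
\ge2|I\setminus a|\ge2|T\setminus a|.
\]
Also $|a\cap a_3|\ge t>|T\cap a_3|$, so $a$ meets $W$.
\end{pf}

Say that $R\subseteq T\cup W$ has \emph{type} $(i,l)$ if $|R\cap T|=i$ and
$|R\cap W|=l$. For $0\le i\le t$ and $l\ge0$, define
\begin{equation}\label{e:D}
D(i,l)=\binom ti^{-1}\sum_{R\text{ of type }(i,l)}d(R)
=\sum_{a\in A}\binom ti^{-1}\binom{|a\cap T|}{i}\binom{|a\cap W|}{l}.
\end{equation}
Thus we average over the part of $R$ in $T$, but sum over the part in $W$. Let
$M_r$ be the maximum of $D(i,l)$ subject to $i+l=r$. With this normalisation,
$M_r$ can drop only by a constant factor at each step.

\begin{lemma}\label{l:growth}
We have $M_r\le4M_{r+1}$ for $0\le r\le t$.
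\end{lemma}

\begin{pf}
Let $i+l=r$. If $i=t$, then $l=0$, and $D(t,0)\le D(t,1)$ because every member
of $A$ meets $W$. So let $u=t-i\ge1$. Then $l\le u$, and hence $l+1\le2u$.

Suppose that $a$ contributes $c>0$ to the last sum in \eqref{e:D}. Put
$j=|T\setminus a|$ and $x=|a\cap W|$, so that $j\le u$ and $x\ge l$. The
contributions of $a$ to $D(i+1,l)$ and $D(i,l+1)$ are $c(u-j)/u$ and
$c(x-l)/(l+1)$ respectively. Since $x\ge2j$,
\[
2\,\frac{u-j}{u}+2\,\frac{x-l}{l+1}\ge\frac{2(u-j)+(x-l)}{u}
\ge\frac{2u-l}{u}\ge1.
\]
Therefore $D(i,l)\le2D(i+1,l)+2D(i,l+1)\le4M_{r+1}$.
\end{pf}

As $M_0=|A|$, it follows that $M_s>0$. Choose $(i,l)$ with $i+l=s$ and
$D(i,l)=M_s$. Sum \eqref{e:basic} over all $S$ of type $(i,l)$, and divide by
$\binom ti$. A set of type $(i-\alpha,l-\beta)$ lies in
$\binom{t-i+\alpha}{\alpha}\binom{|W|-l+\beta}{\beta}$ sets of type $(i,l)$, and
$\binom{t}{i-\alpha}\binom{t-i+\alpha}{\alpha}=\binom ti\binom i\alpha$. We
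obtain
\[
M_s\le\sum_{e\text{ odd}}\gamma_e
\sum_{\substack{\alpha+\beta=e\\ 0\le\alpha\le i,\ 0\le\beta\le l}}
\binom i\alpha\binom{|W|-l+\beta}{\beta}D(i-\alpha,l-\beta).
\]
Here $D(i-\alpha,l-\beta)\le4^eM_s$ by Lemma~\ref{l:growth}, and
$\gamma_e\le(k/(n-2k))^e$ by \eqref{e:gamma}. The products of binomial
coefficients in the inner sum add up to at most
\[
\sum_{\alpha+\beta=e}\binom t\alpha\binom{|W|}{\beta}
=\binom{t+|W|}{e}\le\frac{(3k-2)^e}{e!}.
\]
Since $n\ge14k^2$, we conclude that
\[
1\le\sinh\frac{4k(3k-2)}{n-2k}\le\sinh\frac67<0.97.
\]
This contradiction proves Theorem~\ref{th:missing} for $q=1$.

\subsection{Families of subspaces}

Now let $q\ge2$, and put $m=k-t$. Choose an $s$-space $S$ for which $M=d(S)$ is
as large as possible; clearly $M>0$.

\begin{lemma}\label{l:qgrowth}
\begin{enumerate}
\item[(a)] Let $T$ be a $t$-space and $j\ge1$. If some $a_0\in A$ has
$\dim(T\cap a_0)\le t-j$, then $[j]\,d(T)\le[m+j]\,M$.
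\item[(b)] If $\dim R=s-i$, where $1\le i\le s$, then
$d(R)\le\gb{m+i-1}{i-1}[m+1]\,M$.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Choose an $(m+j)$-space $W\subseteq a_0$ with $W\cap T=0$. Every $a\in A$
meets $a_0$ in dimension at least $t$, and so meets $W$ in dimension at least
$j$. Hence $[j]\,d(T)\le\sum_z d(T+z)$, where $z$ runs over the $[m+j]$ points
of $W$. Each $T+z$ is an $s$-space, so each term is at most $M$.

(b) By our supposition, part (a) applies with $j=1$ to every $t$-space. If
$d(R)>0$, choose $a_0\in A$ containing $R$. Every member of $A$ containing $R$
contains one of the $\gb{m+i-1}{i-1}$ spaces of dimension $t$ between $R$ and
$a_0$, and the bound follows.
\end{pf}

Since $s\le n-k$, equation \eqref{e:gamma} gives
\[
\gamma_i\gb{s}{i}
=\prod_{r=1}^i\frac{1-q^{-(k-s+r)}}{q^r-1}\cdot
\frac{q^{s-r+1}-1}{q^{n-k-r+1}-1}
\le\prod_{r=1}^i\frac{q^{s+k-n}}{q^r-1}.
\]
We also have
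\[
\gb{m+i-1}{i-1}[m+1]<\frac{q^{m+1}}{q-1}\prod_{r=1}^{i-1}\frac{q^{m+r}}{q^r-1}.
\]
Put $\delta=q^{2k+1-n}$, and note that $s+m=k+1$. By \eqref{e:basic} and
Lemma~\ref{l:qgrowth}(b), we get $\gamma_iP_i(S)<\tau_iM$ for $1\le i\le s$,
where the numbers $\tau_i$ are given by
\[
\tau_1=\frac{\delta q}{(q-1)^2},\qquad
\frac{\tau_{i+1}}{\tau_i}=\frac{\delta q^i}{(q^{i+1}-1)(q^i-1)}
\le\frac{\delta q}{(q^2-1)(q-1)}.
\]
We show that $\sum_{i\text{ odd}}\gamma_iP_i(S)<M$, contrary to \eqref{e:basic}.

\paragraph{Case 1: $q\ge3$.} Here $\delta\le1$, so $\tau_1\le3/4$ and
$\tau_{i+1}/\tau_i\le3/16$. The sum of the $\tau_i$ over odd $i$ is at most
$\frac34\cdot\frac{256}{247}<1$.

\paragraph{Case 2: $q=2$.} Here $\delta\le1/2$, so $\tau_1\le1$ and
$\tau_{i+1}/\tau_i\le1/3$. If $P_i(S)=0$ for all $i\ge3$, the strict inequality
$\gamma_1P_1(S)<\tau_1M$ is enough.

Otherwise some $a_0\in A$ has $\dim(a_0\cap S)\le t-2$. Then
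Lemma~\ref{l:qgrowth}(a) applies with $j=2$ to every $t$-space $T\subseteq S$,
and gives $d(T)<2^{m+2}M/3$. Hence
\[
\gamma_1P_1(S)\le2^{s+k-n}\cdot\frac{2^{m+2}}{3}\,M=\frac{4\delta}{3}\,M
\le\frac23\,M.
\]
The remaining odd terms contribute at most $(3^{-2}+3^{-4}+\cdots)M=M/8$, and
$2/3+1/8<1$.

\medskip
The proof of Theorem~\ref{th:missing} is complete.

\section{The classification of tight pairs}\label{s:tight}

We can now prove the result behind all three of the main theorems.

\begin{theorem}\label{th:tight}
Let $(q,n,k)$ be admissible and let $(A,B)$ be a non-trivial tight pair. Then,
for some $t$ with $0<t<k$, one of $A$ and $B$ is a $t$-star and the other is a
Steiner system with parameters $(t,k,n)$.
\end{theorem}

For a subspace $R$, write $B/R$ for the family of quotients $b/R$ with
$b\in B\cap\St(R)$. We first show that a design has all the small intersection
sizes.

\begin{lemma}\label{l:design}
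If $B$ is a $t$-design with $0<t<k$, then $\{0,\dots,t-1\}\subseteq L(B)$.
\end{lemma}

\begin{pf}
Let $R$ be an $i$-space, where $i<t$. Then $B'=B/R$ is a $1$-design of
$(k-i)$-spaces in dimension $n-i$. Fix $b\in B'$. As $b'$ runs over $B'$, the
average number of points in $b\cap b'$ is $[k-i]^2/[n-i]$. This is at most $1$:
for $q=1$ because $n-i\ge(k-i)^2$, and for $q\ge2$ because $n-i\ge2(k-i)$. The
term $b'=b$ is $[k-i]>1$, so some other term is zero. Thus $i\in L(B)$.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{th:tight}}\ \
We use induction on $k$. For $k=1$ there is no non-trivial tight pair, by
Lemma~\ref{l:tight}.

By Lemma~\ref{l:orth}, after interchanging $A$ and $B$ if necessary, $B$ is a
$1$-design. Let $t\le k$ be maximal such that $B$ is a $t$-design. Since
$B\ne\Omega$, we have $t<k$. Now $\one_B$ is not orthogonal to $V_{t+1}$, so
$\one_A\perp V_{t+1}$. By Lemmas~\ref{l:tight} and~\ref{l:design}, the family $A$
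is $t$-intersecting. Theorem~\ref{th:missing} gives a $t$-space $T$ with
$A\subseteq\St(T)$.

Let $\lambda$ be the number of members of $B$ through a $t$-space. Then
\[
|A|\,\lambda=|A||B|\gb{k}{t}\Big/\gb{n}{t}=\gb{n-t}{k-t}.
\]
If $\lambda=1$, then $A=\St(T)$ and $B$ is a Steiner system, as required. We
assume that $\lambda>1$ and derive a contradiction.

Let $R$ be any $t$-space, and identify the quotients by $T$ and by $R$. By
Lemma~\ref{l:tight}, $(A/T,B/R)$ is a non-trivial tight pair with parameters
$(q,n-t,k-t)$. By induction, one of its members is a $t'$-star with $0<t'<k-t$.
If it were $A/T$, then $A$ would be a $(t+t')$-star, and tightness would make
$B$ a $(t+t')$-design, contrary to the choice of $t$. So for every $t$-space $R$
we have
\[
B\cap\St(R)=\St(C_R),\qquad R\subseteq C_R,\quad t<\dim C_R<k.
\]
All these stars have size $\lambda$, so their centres have a common dimension
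$c$.

Fix $R$, a $(c+1)$-space $X\supseteq C_R$, and a $t$-space $R'\subseteq X$ which
is not contained in $C_R$. Then $C_{R'}\ne C_R$. Every $k$-space through $X$
belongs to $B$ and contains $R'$, and so contains $C_{R'}$. Since $c+1\le k$, it
follows that $C_{R'}\subseteq X$. Hence $\dim(C_R\cap C_{R'})=c-1\ge t$. A
$t$-space inside this intersection lies in all the members of two different
stars of size $\lambda$, both contained in $B$. This contradicts the definition
of $\lambda$.\qed

\medskip
The statements about separation in Theorems~\ref{th:sets} and~\ref{th:spaces}
follow at once, apart from the case $n=2k$ of the latter. In that case the
one-dimensional subspaces of $\mathbb F_{q^k}^{\,2}$ form a system
$S_q(1,k,2k)$, so both sides of the equivalence hold.

\section{Maps which are not synchronized}\label{s:maps}

In this section we prove Theorem~\ref{th:maps}, and with it the statements about
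synchronization in the other two theorems. We first find the maximum cliques of
the graph in Theorem~\ref{th:graph}, and then study the maps which preserve them.

\begin{lemma}\label{l:cliques}
Let $f$ be a non-permutation which is not synchronized by $G$. Then there is
$t$, with $0<t<k$, such that $f$ maps every $t$-star bijectively onto a $t$-star.
\end{lemma}

\begin{pf}
The graph $\Gamma=\Gr(\langle G,f\rangle)$ is $G$-invariant, and has clique
number and chromatic number $r$ with $1<r<|\Omega|$. Fix an $r$-colouring, and
let $A$ be any $r$-clique. Each $Ag$ meets each colour class once. So $A$ forms a
non-trivial tight pair with every colour class, and all classes have size
$|\Omega|/r$.

Suppose that $A$ is not a star. By Theorem~\ref{th:tight}, the colour classes
are then $t$-stars for a common $t$ with $0<t<k$. Their characteristic functions
add up to $\one_\Omega$. But we also have
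\[
\one_\Omega=\gb{k}{t}^{-1}\sum_{\dim T=t}\one_{\St(T)},
\]
and $\gb{k}{t}>1$. This contradicts Theorem~\ref{th:standard}(b).

So every maximum clique is a $t$-star, with $t$ determined by $r$, and by
$G$-invariance every $t$-star is a maximum clique. The endomorphism $f$ maps
each maximum clique bijectively onto a maximum clique.
\end{pf}

For $t=k-1$ and $q>1$, the next lemma follows from the work of Huang, Lv and
Wang \cite{hlw} on endomorphisms of Grassmann graphs.

\begin{lemma}\label{l:collapse}
Let $0<t<k$, and suppose that $f:\Omega\to\Omega$ maps every $t$-star
bijectively onto a $t$-star. Then either $f$ is a permutation, or its image is a
single $t$-star.
\end{lemma}

\begin{pf}
For a $t$-space $T$, define $T^*$ by $\St(T)f=\St(T^*)$. Call two $t$-spaces
\emph{adjacent} if their sum has dimension $t+1$. This defines a connected
regular graph. The injectivity of $f$ on $t$-stars has two consequences.
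\begin{enumerate}
\item[(i)] If $\dim X=t+1$, the spaces $T^*$ with $T\subseteq X$ have a sum $Y$
of dimension at most $t+1$. For $\St(X)$ is mapped injectively into $\St(Y)$.
\item[(ii)] Let $T_1$ and $T_2$ be adjacent to $T$, with $T+T_1\ne T+T_2$. If
$T_1^*$ and $T_2^*$ both differ from $T^*$, then $T^*+T_1^*\ne T^*+T_2^*$. For
otherwise the union of two different $(t+1)$-stars inside $\St(T)$ would be
mapped injectively into a single $(t+1)$-star.
\end{enumerate}

\paragraph{Case 1: adjacent spaces always have different images.}
By (i), the map $T\mapsto T^*$ preserves adjacency. It is injective on the
neighbours of each $T$: two distinct neighbours having the same sum with $T$ are
adjacent, and any other two are covered by (ii). As the graph is regular, the
image is closed under taking neighbours, so the map is onto. Hence the image of
$f$ contains every $t$-star, and $f$ is a permutation.

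\paragraph{Case 2: $T_1^*=T_2^*=E$ for some adjacent $T_1$ and $T_2$.}
We show that $T^*=E$ for all $T$. From (ii) we have:
\begin{enumerate}
\item[(iii)] If $T$ is adjacent to two spaces with image $E$, and has different
sums with them, then $T^*=E$.
\end{enumerate}
Call a $(t-1)$-space \emph{collapsed} if all the $t$-spaces through it have image
$E$. Then $T_1\cap T_2$ is collapsed. Indeed, (iii) applies to each $t$-space
$T_3$ through $T_1\cap T_2$ which is not inside $T_1+T_2$. It then applies to
the remaining ones, using $T_1$ and one such $T_3$. This finishes the case
$t=1$.

Let $t\ge2$ and let $R$ be collapsed. We claim that $T^*=E$ whenever $Q=T\cap R$
has dimension $t-2$. Suppose that $T^*\ne E$. Choose a $(t+1)$-space
$X\supseteq T$ other than $T+R$, so that $X\cap R=Q$. Let $\mathcal L$ be the
set of $t$-spaces between $Q$ and $X$. It contains $T$ and has $[3]$ elements.

For distinct $Z_1,Z_2\in\mathcal L$, the space $P=R+(Z_1\cap Z_2)$ has dimension
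$t$ and image $E$. It is adjacent to both $Z_1$ and $Z_2$, and the three spaces
$P+Z_1$, $P+Z_2$ and $X$ are distinct. Taking $Z_1=T$ and using (iii), we see
that no member of $\mathcal L$ has image $E$.

Now (i) shows that each $Z^*$, for $Z\in\mathcal L$, is adjacent to $E$. By (ii),
applied at $P$, the sums $E+Z^*$ are pairwise distinct. By (i) again, all the
$Z^*$ lie in one $(t+1)$-space $Y$. This space cannot contain $E$, since
otherwise all those sums would equal $Y$. Hence $\dim(E\cap Y)=t-1$, and each
$Z^*$ lies between $E\cap Y$ and $Y$. There are only $[2]$ such $t$-spaces, but
there are $[3]$ distinct spaces $Z^*$. This proves the claim.

It follows that every $(t-1)$-space meeting $R$ in dimension $t-2$ is collapsed.
By connectedness all $(t-1)$-spaces are collapsed, and so the image of $f$ is
$\St(E)$.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{th:maps}}\ \
Let $f$ be a non-permutation which is not synchronized. By the two lemmas, $f$
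maps every $t$-star bijectively onto one fixed $t$-star. So each kernel class
meets each $t$-star exactly once, and the kernel is a large set.

Conversely, suppose that the kernel of $f$ is a large set with parameters
$(t,k,n)$ and that its image is a $t$-star. Then $f$, and hence every element of
$\langle G,f\rangle$, maps $t$-stars bijectively onto $t$-stars. No such map is
constant.\qed

\medskip
Every large set is the kernel of such a map: send each of its systems to its
unique member in a fixed $t$-star. This completes the proofs of
Theorems~\ref{th:sets} and~\ref{th:spaces}.

\section{Arithmetic conditions}

A Steiner system with parameters $(t,k,n)$ can exist only if
\begin{equation}\label{e:div}
\gb{k-i}{t-i}\ \text{ divides }\ \gb{n-i}{t-i}\qquad\text{for }0\le i<t.
\end{equation}
For $i=t-1$ this says that $k-t+1$ divides $n-k$. So we obtain infinitely many
synchronizing groups for every $k$ and $q$.

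\begin{cor}\label{c:arith}
Let $(q,n,k)$ be admissible with $k\ge2$. If \eqref{e:div} fails for every $t$
with $0<t<k$, then $G$ is separating and synchronizing. In particular, this is
so if $n-k$ has no prime factor at most $k$.
\end{cor}

For a converse we quote two existence theorems. Fix $q$ and $0<t<k$, and let $n$
be sufficiently large and satisfy \eqref{e:div}. For $q=1$, Keevash
\cite{keevash1,keevash2} proved that a system $S(t,k,n)$ exists, and indeed that
a large set of them exists. For prime powers $q$, Keevash, Sah and Sawhney
\cite{kss} proved that a system $S_q(t,k,n)$ exists. Together with
Corollary~\ref{c:arith}, these results give the following.

\begin{cor}
Fix $q$ and $k\ge2$, and let $n$ be sufficiently large. Then $G$ is separating
if and only if \eqref{e:div} fails for every $t$ with $0<t<k$. For $S_n$ acting
on $k$-sets, the same condition is necessary and sufficient for the group to be
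synchronizing.
\end{cor}

\section{Problems}

We have not tried to optimise the constant $14$. However, our method needs a
quadratic bound, since Lemma~\ref{l:design} fails for a projective plane, where
$n=k^2-k+1$. We do not know whether the theorem itself needs one.

\begin{prob}
Find the order of growth of the least function $F$ such that the conclusions of
Theorem~\ref{th:sets} hold for all $n\ge F(k)$. Is it linear?
\end{prob}

For subspaces, one family of parameters is missing from our result on
separation, because the estimates in Section~\ref{s:missing} are too weak there.

\begin{prob}
Does Theorem~\ref{th:tight} hold for $q=2$ and $n=2k+1$?
\end{prob}

When $n=2k$, the dual of a star also belongs to a tight pair, and we have not
settled synchronization.

\begin{prob}
For $\PGL(2k,q)$ acting on $k$-spaces, does every non-trivial tight pair contain
a star or the dual of a star?
\end{prob}

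Finally, Theorem~\ref{th:spaces} turns the following into a question about large
sets of Steiner systems over finite fields.

\begin{prob}
Fix $k$ and a prime power $q$. For large $n$, is the action of $\PGL(n,q)$ on
$k$-spaces separating whenever it is synchronizing?
\end{prob}

\end{document}
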